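\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\lambda}
\newcommand{\bg}{{\mathbf g}}

\title[Lipschitz estimate for Jacobi matrices]{Jacobi matrices of hyperbolic polynomials: the Lipschitz estimate without the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volberg and Yuditskii proved that the Jacobi matrices built on the weighted preimages of a point under the iterates of a hyperbolic polynomial with real Julia set are uniformly Lipschitz functions of that point. We give a short proof, with an explicit constant, which uses only residues and linear algebra. The same method gives the exponential estimate for sufficiently hyperbolic polynomials.
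\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a polynomial $f$ of degree $N\ge2$ whose Julia set is real. Assume that $f$ is hyperbolic, that is, no critical point lies on the Julia set. After a translation, the convex hull of the Julia set is an interval $I=[-\xi,\xi]$. Put
$$
R:=\min\{|f(c)|: f'(c)=0\},\qquad \kappa:=\frac{4\xi}{R-\xi}.
$$
Throughout, $T=f^n$ is the $n$-th iterate of $f$, $n\ge1$, and $d=N^n$ is its degree. It is well known that $R>\xi$ and that each $x\in I$ has $d$ distinct $T$-preimages, all in $I$; we include a proof in Lemma \ref{real}.

Take the Perron--Frobenius--Ruelle operator of $f$ with potential $-t\log|f'|$ and apply its adjoint $n$ times to the point mass at $x\in I$. The result is the measure
$$
\mu_x=\sum_{T(\la)=x}|T'(\la)|^{-t}\,\delta_\la .
$$
Let $J_n(x)$ be its Jacobi matrix: the $d\times d$ matrix of multiplication by the independent variable in the basis of orthonormal polynomials. This matrix does not change when $\mu_x$ is normalized to be a probability measure.

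The classical Perron--Frobenius--Ruelle theorem says that the normalized measures forget $x$, in the weak sense, as $n$ grows. Volberg and Yuditskii \cite{VY} asked whether the matrices forget $x$ in operator norm, a question tied to Bellissard's conjecture on limit periodicity. Their main theorem \cite[Theorem 1.2]{VY} is the following estimate, with an unspecified constant in place of $\kappa$; see also \cite{PVY3}.

\begin{theorem}\label{lip}
For all $n\ge1$, $0\le t\le2$ and $x_1,x_2\in I$,
$$
\|J_n(x_1)-J_n(x_2)\|\le\kappa\,|x_1-x_2|.
$$
\end{theorem}

Their second result \cite[Theorem 1.3]{VY} is exponential decay for $t=0$ and sufficiently hyperbolic $f$. It is taken from their work with Peherstorfer \cite{PVY1,PVY2}, where the condition is $R\ge10\xi$. We obtain it in the following form.

\begin{theorem}\label{contraction}
Let $t=0$. For all $n\ge1$ and $x_1,x_2\in I$,
$$
\|J_n(x_1)-J_n(x_2)\|\le\kappa^n\,|x_1-x_2|.
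$$
Here $\kappa<1$ as soon as $R>5\xi$.
\end{theorem}

We make no claim of decay for all hyperbolic $f$.

The proof of Theorem \ref{lip} in \cite{VY} follows the approach of \cite{BGVY} and differentiates $J_n(x)$ along a flow of Faybusovich--Gekhtman type. The commutator in the flow equation is controlled by a two weight Hilbert transform, which is bounded by means of a theorem of Treil, Volberg and Zheng \cite{TVZ}. The hypothesis of that theorem is then verified using Koebe distortion, Green's functions and the pressure.

None of this is needed below. Our starting point is that, for $\deg p<d$, the sum of $p(\la)^2$ over the preimages of $x$ is a \emph{nonnegative affine function} of $x\in(-R,R)$. Such a function has a bounded logarithmic derivative on $I$. This compares the $L^2(\mu_x)$ norms of $p$ at different points $x$ when $t=0$. Duality gives $t=2$, and interpolation gives the values in between. Finally, close norms on polynomials produce close Jacobi matrices.

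Several ingredients are borrowed, although we prove all that we use. Lemma \ref{triangular} and its application are a variant of \cite[Lemma 3.1]{BGVY} and \cite[Lemma 3.1]{PVY1}, which compare the off-diagonal coefficients of two measures with pointwise comparable densities. The relation between $t=0$ and $t=2$ is an instance of the duality of discrete weights of de Boor and Saff \cite{dBS}; see also \cite{Bor}. The interpolation is a special case of the Stein--Weiss theorem \cite{SW}, and we prove it by the spectral radius argument that Pedersen \cite{Ped} used for the L\"owner--Heinz inequality.

Sections \ref{reduction} and \ref{norms} contain the whole proof of Theorem \ref{lip}. Section \ref{large} is needed only for Theorem \ref{contraction}.

\section{Lipschitz estimate from equivalence of norms}\label{reduction}

Let $\cP_d$ be the space of real polynomials of degree less than $d$, and put
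$$
\|p\|_{x,t}^2:=\sum_{T(\la)=x}p(\la)^2\,|T'(\la)|^{-t}.
$$

\begin{theorem}\label{equiv}
Let $x,y\in I$, $0\le t\le2$ and $K=1+\dfrac{|x-y|}{R-\xi}$. Then
\begin{equation}\label{equiveq}
\|p\|_{x,t}^2\le K\,\|p\|_{y,t}^2\qquad\text{for all } p\in\cP_d.
\end{equation}
\end{theorem}

We prove this in the next section. Here we deduce Theorem \ref{lip} from it.

Let $\mu$ be a positive measure consisting of $d$ atoms in $I$. Write its orthonormal polynomials as
$$
P_m(z)=k_m(z^m-s_mz^{m-1}+\cdots),\qquad k_m>0,\quad 0\le m<d,
$$
with $s_0=0$. Let its Jacobi matrix $J$ have diagonal entries $a_0,\dots,a_{d-1}$ and off-diagonal entries $b_1,\dots,b_{d-1}$. Put $s_d:=\operatorname{tr}J$; this is the sum of the points of the support. The three term recurrence gives
$$
a_m=s_{m+1}-s_m,\qquad 0<b_m=k_{m-1}/k_m\le\|J\|\le\xi .
$$
Let $\tilde\mu$ be a second such measure, whose data we mark with tildes. The norm of a symmetric matrix is at most its largest absolute row sum. Hence, if $s_d=\tilde s_d$,
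\begin{equation}\label{rows}
\|J-\tilde J\|\le2\max_{0<m<d}\Delta_m,\qquad \Delta_m:=|b_m-\tilde b_m|+|s_m-\tilde s_m|.
\end{equation}

\begin{lemma}\label{triangular}
Let $U$ be a real upper triangular matrix with positive diagonal and with $\|U\|^2,\|U^{-1}\|^2\le K$. Then its entries $u_m=U_{m,m}$ and $v_m=U_{m-1,m}$ satisfy
$$
\Bigl|\frac{u_{m-1}}{u_m}-1\Bigr|\le K-1,\qquad \Bigl|\frac{v_m}{u_m}\Bigr|\le K-1 .
$$
\end{lemma}

\begin{proof}
The singular values of $U$ lie in $[K^{-1/2},K^{1/2}]$, and hence so do its eigenvalues $u_m$. This gives the first bound. Since $(U^*)^{-1}$ is lower triangular, $v_m$ is also an entry of $U-(U^*)^{-1}$. By the singular value decomposition, this matrix has norm at most $K^{1/2}-K^{-1/2}$. Dividing by $u_m\ge K^{-1/2}$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Take $\mu=\mu_{x_1}$, $\tilde\mu=\mu_{x_2}$ and $K=1+|x_1-x_2|/(R-\xi)$. The sum of the zeros of $T-x$ does not depend on $x$, because $d\ge2$. So $s_d=\tilde s_d$. Expand
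$$
P_m=u_m\tilde P_m+v_m\tilde P_{m-1}+\cdots .
$$
The coefficients form an upper triangular matrix $U$ with positive diagonal. It is the matrix, in orthonormal bases, of the identity map from $(\cP_d,\|\cdot\|_{x_1,t})$ to $(\cP_d,\|\cdot\|_{x_2,t})$. By Theorem \ref{equiv}, $\|U\|^2,\|U^{-1}\|^2\le K$.

Comparing the coefficients of $z^m$ and $z^{m-1}$, we find $k_m=u_m\tilde k_m$ and $k_m(\tilde s_m-s_m)=v_m\tilde k_{m-1}$. Therefore
\begin{equation}\label{compare}
b_m=\tilde b_m\,\frac{u_{m-1}}{u_m},\qquad \tilde s_m-s_m=\tilde b_m\,\frac{v_m}{u_m}.
\end{equation}
Lemma \ref{triangular} gives $\Delta_m\le2\xi(K-1)$, and \eqref{rows} gives
$$
\|J_n(x_1)-J_n(x_2)\|\le4\xi(K-1)=\kappa\,|x_1-x_2|.\qedhere
$$
\end{proof}

\section{The equivalence of norms. Residues, duality and interpolation}\label{norms}

The dynamics enters only through the following standard fact.

\begin{lemma}\label{real}
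We have $R>\xi$. For $-R<x<R$ the polynomial $T-x$ has $d$ distinct real zeros, and for $x\in I$ they lie in $I$.
\end{lemma}

\begin{proof}
The zeros of $f-\xi$ and $f+\xi$ belong to the Julia set, so they are simple and lie in $I$. In particular $f$ has real coefficients. By Rolle's theorem its critical points are real and simple, and they interlace with each of these two sets of zeros. Thus the local maxima of $f$ are greater than $\xi$ and the local minima are less than $-\xi$. It follows that $R>\xi$ and that $f$ takes every value in $(-R,R)$ inside each of its $N$ intervals of monotonicity. On each such interval the preimage of $x\in I$ lies between the preimages of $\pm\xi$, hence in $I$. This settles the case $n=1$.

To iterate we need $f^{-1}((-R,R))\subset(-R,R)$, so it suffices to check that $|f(z)|\ge|z|$ for real $z\notin I$. Since $|f|>\xi$ outside $I$, we have $|f(\pm\xi)|\ge\xi$, and the zeros $z_j$ of $f$ lie in $(-\xi,\xi)$. For $z>\xi$,
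$$
|f(z)|=|f(\xi)|\prod_{j=1}^N\frac{z-z_j}{\xi-z_j}\ge\xi\Bigl(\frac{z+\xi}{2\xi}\Bigr)^2\ge z .
$$
The case $z<-\xi$ is symmetric.
\end{proof}

For a polynomial $h$ and $-R<x<R$, integration over a large circle gives
$$
S_h(x):=\sum_{T(\la)=x}\frac{h(\la)}{T'(\la)}
=\frac1{2\pi i}\oint\frac{h(z)\,dz}{T(z)-x}
=\sum_{k\ge0}\frac{x^k}{2\pi i}\oint\frac{h(z)\,dz}{T(z)^{k+1}} .
$$
The $k$-th integral vanishes if $\deg h\le(k+1)d-2$. Consequently,
\begin{equation}\label{residue}
S_h\text{ is constant if }\deg h\le2d-2,\qquad S_h\text{ is affine if }\deg h\le3d-2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{equiv}]
\emph{The case $t=0$.} By \eqref{residue} with $h=p^2T'$, the function $x\mapsto\|p\|_{x,0}^2$ is affine on $(-R,R)$. It is nonnegative there, and this interval contains the interval of radius $R-\xi$ about $y$. So its slope is at most $\|p\|_{y,0}^2/(R-\xi)$ in absolute value, which gives \eqref{equiveq}.

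\smallskip
\emph{The case $t=2$.} Given $p\in\cP_d$, let $q\in\cP_d$ interpolate $p/T'$ at the $d$ zeros of $T-x$. Then $\|q\|_{x,0}=\|p\|_{x,2}$. Using \eqref{residue} with $h=pq$, the Cauchy--Schwarz inequality and the case $t=0$, we get
$$
\|p\|_{x,2}^2=S_{pq}(x)=S_{pq}(y)\le\|p\|_{y,2}\,\|q\|_{y,0}\le K^{1/2}\,\|p\|_{y,2}\,\|p\|_{x,2}.
$$
This is \eqref{equiveq}.

\smallskip
\emph{The case $0<t<2$.} Let $A$ be the $d\times d$ matrix that sends the values of $p\in\cP_d$ on $T^{-1}(y)$ to its values on $T^{-1}(x)$. Let $D_x$ be the diagonal matrix with entries $|T'(\la)|^{-1/2}$, $\la\in T^{-1}(x)$, and define $D_y$ likewise. Then \eqref{equiveq} says that $A_t:=D_x^{t}AD_y^{-t}$ satisfies $\|A_t\|^2\le K$. For $t=(t_1+t_2)/2$ we have
$$
A_{t_1}^*A_{t_2}=D_y^{t-t_1}\,(A_t^*A_t)\,D_y^{t_1-t}.
$$
Thus $\|A_t\|^2$ is an eigenvalue of $A_{t_1}^*A_{t_2}$, and so $\|A_t\|^2\le\|A_{t_1}\|\,\|A_{t_2}\|$. The set of $t$ for which \eqref{equiveq} holds is therefore closed under taking midpoints. It is a closed set containing $0$ and $2$, so it contains $[0,2]$.
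\end{proof}

This finishes the proof of Theorem \ref{lip}.

\section{Large critical values and contractivity for $t=0$}\label{large}

Let $\cL g(y)=\frac1N\sum_{f(\la)=y}g(\la)$. For $t=0$, the matrix $J_n(x)$ is the Jacobi matrix of $(\cL^*)^n\delta_x$, while the Jacobi matrix of $\delta_x$ is the $1\times1$ matrix $(x)$. Theorem \ref{contraction} therefore follows from $n$ applications of the next statement. It is a finite-dimensional version of the contraction theorem of \cite{PVY1,PVY2}.

\begin{theorem}\label{step}
Let $\nu,\tilde\nu$ be probability measures, each consisting of $M$ atoms in $I$, with Jacobi matrices $B,\tilde B$. Then the Jacobi matrices $J,\tilde J$ of $\mu=\cL^*\nu$ and $\tilde\mu=\cL^*\tilde\nu$ satisfy
$$
\|J-\tilde J\|\le\kappa\,\|B-\tilde B\| .
$$
\end{theorem}

\begin{proof}
We use the notation of Section \ref{reduction}, now with $d=MN$ and
$$
K=1+\frac{\|B-\tilde B\|}{R-\xi}.
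$$
As before, $s_d=\tilde s_d$: both equal $M$ times the sum of the zeros of $f$. By \eqref{rows} it suffices to show that $\Delta_m\le2\xi(K-1)$ for $0<m<d$.

\smallskip
\emph{Equivalence of norms.} Give $\cP_N$ the inner product $(g,\hat g)=\cL(g\hat g)(0)$, with norm $|\cdot|$. By \eqref{residue}, applied to $f$ in place of $T$, there is a self-adjoint operator $\Theta$ on $\cP_N$ such that
$$
\cL(g\hat g)(y)=((1+y\Theta)g,\hat g).
$$
This form is positive for $|y|<R$, so $\|\Theta\|\le1/R$. Also $\Theta1=0$, since \eqref{residue} shows that $\cL g$ is constant for $g\in\cP_N$.

Let $Q_j,\tilde Q_j$ be the orthonormal polynomials of $\nu,\tilde\nu$. Each $p\in\cP_d$ has a unique expansion $p=\sum_{j<M}g_j\,(Q_j\circ f)$ with $g_j\in\cP_N$. Write $\bg=(g_j)\in\RR^M\otimes\cP_N$. For two such polynomials,
\begin{equation}\label{gram}
\int p\hat p\,d\mu=\sum_{i,j}\int\cL(g_i\hat g_j)\,Q_iQ_j\,d\nu=((1+B\otimes\Theta)\bg,\hat\bg).
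\end{equation}
In particular,
\begin{equation}\label{lower}
\int p^2\,d\mu\ge(1-\xi/R)\,|\bg|^2 .
\end{equation}
Define $Wp=\sum_{j<M}g_j\,(\tilde Q_j\circ f)$. By \eqref{gram}, its analogue for $\tilde\mu$, and \eqref{lower},
$$
\int(Wp)^2\,d\tilde\mu\le\int p^2\,d\mu+\frac{\|B-\tilde B\|}{R}\,|\bg|^2\le K\int p^2\,d\mu .
$$
By symmetry the same bound holds for $W^{-1}$.

Let $\omega_j>0$ be the leading coefficient of $\tilde Q_j$ divided by that of $Q_j$. From the definition of $W$,
\begin{equation}\label{top}
\deg(Wp-\omega_jp)<jN\qquad\text{whenever }\deg p<(j+1)N .
\end{equation}
Hence
$$
WP_m=u_m\tilde P_m+v_m\tilde P_{m-1}+\cdots,\qquad u_m=\omega_{\lfloor m/N\rfloor}\,k_m/\tilde k_m>0,
$$
and Lemma \ref{triangular} applies to the matrix of these coefficients.

\smallskip
\emph{The case $jN<m<(j+1)N$.} By \eqref{top}, $W$ multiplies the coefficients of $z^m$ and $z^{m-1}$ in both $P_m$ and $P_{m-1}$ by the same number $\omega_j$. This factor cancels in the derivation of \eqref{compare}. So \eqref{compare} still holds, and $\Delta_m\le2\xi(K-1)$.

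\smallskip
\emph{The case $m=jN$, $0<j<M$.} From \eqref{gram} and $\Theta1=0$ we recover the classical identity $P_m=\pm Q_j\circ f$ (see \cite{BGH,GVA}). Thus $s_m$ and $\tilde s_m$ both equal $j$ times the sum of the zeros of $f$.

It remains to compare $b_m$ and $\tilde b_m$. As in \cite{PVY1}, we write $b_m=\beta\gamma$ and $\tilde b_m=\tilde\beta\tilde\gamma$, where $\beta=B_{j-1,j}$ and $\tilde\beta=\tilde B_{j-1,j}$. Since $\tilde\beta/\beta=\omega_{j-1}/\omega_j$, the formula for $u_m$ gives $\gamma/\tilde\gamma=u_{m-1}/u_m$. Let $\bg$ correspond to $P_{m-1}$, so that $g_i=0$ for $i\ge j$. By \eqref{gram},
$$
b_m=\int zP_mP_{m-1}\,d\mu=\pm\beta\,(\Theta z,g_{j-1}).
$$
The polynomial $z\in\cP_N$ has norm at most $\xi$, because the zeros of $f$ lie in $I$. By \eqref{lower}, $|g_{j-1}|\le(1-\xi/R)^{-1/2}\le R/(R-\xi)$. Therefore $\gamma\le\xi/(R-\xi)$, and Lemma \ref{triangular} yields
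$$
\Delta_m=\Bigl|\gamma(\beta-\tilde\beta)+\tilde b_m\Bigl(\frac{u_{m-1}}{u_m}-1\Bigr)\Bigr|
\le\frac{\xi\,\|B-\tilde B\|}{R-\xi}+\xi(K-1)=2\xi(K-1).\qedhere
$$
\end{proof}

\end{document}
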